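\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\step}[1]{\medskip\noindent{#1}:\ }

\title{A short proof of the stability theorem for\\
singular Legendre submanifolds of corank one.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

\begin{abstract}
We give a short proof of Ishikawa's characterization of Legendre stable
integral map-germs of corank at most one, in the smooth and in the
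holomorphic category. One division lemma, proved by integrating by parts,
brings an open Whitney umbrella and all its integral deformations to normal
form. The rest follows from the preparation theorem and Sard's theorem.
\end{abstract}

For a Legendre immersion, the stability of the front can be read off from a
generating family \cite{AGV}. This tool is usually lost when the Legendre
submanifold itself becomes singular. Ishikawa \cite{I05} showed that in corank
one there is still a complete answer: the topological, homotopical and
infinitesimal notions of stability agree, and they amount to a transversality
condition, or to an algebraic condition on an open Whitney umbrella.
We give a simpler proof of this theorem.

The main step is already visible for surfaces. Consider a front
$$
q_1=x,\qquad q_2=t^2/2,\qquad z=z(x,t).
$$
It has a Legendre lift with $dz=p_1dq_1+p_2dq_2$ when $z_t$ is divisible by
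$t$. Splitting $z$ into its even and odd parts in $t$, we then have
$$
z=b_0(q_1,q_2)+b_1(q_1,q_2)\,t^3/3 .
$$
The lift is singular at the origin if $b_1(0)=0$. If in addition
$\pa b_1/\pa q_1(0)\ne0$, we may take $b_1,\ q_2,\ z-b_0$ as coordinates in the
target, and the front becomes the folded umbrella $(x,\ t^2/2,\ xt^3/3)$.
No equation has to be solved, and extra parameters would change nothing.
We shall see that the same happens for every open Whitney umbrella.

\medskip

The only earlier proof known to us is that of \cite{I05}. It builds a module
structure on the infinitesimal integral deformations, and it draws on the
symplectic theory of isotropic mappings \cite{I92a}\cite{I96}, on the theorems
of Hartogs and Whitney (spectral theorem), on a transversality theorem for
integral mappings, and on finite determinacy. The later theory of frontals in
\cite{MNO} takes the theorem as an input. We use none of these results.
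Three observations replace them.

(1) The decomposition of $z$ above has an analogue for every order of
singularity (Lemma \ref{division}). The statement belongs to Ishikawa's theory
of ramification modules \cite{I83}\cite{I92b}\cite[\S6]{I12}. Its delicate
point, finite generation in the $C^\infty$ case, is proved here by integrating
by parts.

(2) Taking the coefficients of the decomposition as coordinates gives the
normal form, with parameters (Proposition \ref{normal}). This is in the spirit
of Morin \cite{Mo} and of Ishikawa's method of openings \cite{I18}. It shows
at once that every integral deformation of an open Whitney umbrella is trivial
under contactomorphisms. What remains is the stability of the projection of a
fixed variety, which is Givental's setting \cite{Gi}.

(3) Homotopical stability implies stability directly, since a rapidly
converging sequence of mappings lies on a smooth curve. This last fact is the
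special curve lemma of \cite[\S2.8]{KM}. It takes the place of finite
determinacy.

From \cite{I05} we keep the pre-normal form, the generating functions of
infinitesimal deformations, the infinitesimal form of transversality, and the
use of Nakayama's lemma in (a$''_r$) $\Rightarrow$ (a$'$). All of these are
proved again below. The homotopy method is that of Thom and Mather. The
versality theorems of \cite{I05} are separate results and are not discussed.

The theorem and the classical facts we quote are stated in \S\ref{main}.
Infinitesimal deformations are treated in \S\ref{inf}, the division lemma in
\S\ref{ram}, the normal form in \S\ref{contact}, and jets in \S\ref{jets}.
The proof is completed in \S\ref{legendre}.

Throughout, ``smooth'' means $C^\infty$ if $\KK=\R$ and holomorphic if
$\KK=\C$. A ``cube'' is an open cube, or polydisc, centred at the origin.

\section{Main results.}\label{main}

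Let $W$ be a contact manifold of dimension $2n+1$, let $\pi:W\to Z$ be a
Legendre fibration, and let $N$ have dimension $n$. A {\it Darboux chart} is a
system of coordinates $(p,q,z)$, centred at the point $w_0$ under
consideration, in which the contact structure is the kernel of
$\alpha=dz-\sum p_i\,dq_i$. It is {\it adapted} if $\pi=(q,z)$.
A contactomorphism which covers a diffeomorphism of $Z$ is a {\it Legendre
diffeomorphism}.

A germ $f:(N,x_0)\to(W,w_0)$ is {\it integral} if $f^*\alpha=0$. It has
{\it corank at most one} if $df(x_0)$ has rank $\ge n-1$. The germs $f$ and
$\tau\circ f\circ\sigma$, with $\sigma$ a diffeomorphism, are
{\it contactomorphic} if $\tau$ is a contactomorphism, and {\it Legendre
equivalent} if $\tau$ is a Legendre diffeomorphism. An {\it integral
deformation} of $f$ is a germ at $(x,s)=(x_0,0)$ of a smooth family of integral
mappings $f_s$, $s\in\KK$, with $f_0=f$. Families of mappings are allowed to
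move base points.

Write $x=(x',t)\in\KK^{n-1}\times\KK$ and $q=(q',q_n)$. Given functions $u(x)$,
$v(x)$, $c(x')$ on a cube, let $[u,v,c]$ be the mapping
\begin{equation}\label{bracket}
q=(x',u),\quad p_n=v,\quad z=c+\int_0^t vu_t\,dt,\quad
p_i=z_{x_i}-vu_{x_i}\ \ (i<n).
\end{equation}
Comparing coefficients in $dz=p\,dq$, we see that these are exactly the
integral mappings of the cube with $q'=x'$. We call integral mappings and germs
with $q'=x'$ {\it normalised}. For $k\ge0$ put
$$
\Phi(a,t)=\frac{t^{k+1}}{(k+1)!}+\sum_{j=1}^{k-1}a_j\frac{t^{k-j}}{(k-j)!},
\qquad
G_j(a,t)=\int_0^t\frac{t^j}{j!}\,\Phi_t(a,t)\,dt .
$$
An {\it open Whitney umbrella} of type $k$, $0\le k\le n/2$, is a germ
contactomorphic to
$$
f_{n,k}=\Big[\,\Phi(x_1,\dots,x_{k-1},t),\ \
\sum_{j=1}^k x_{2k-j}\frac{t^j}{j!},\ \ 0\,\Big].
$$
The $z$-component of $f_{n,k}$ is
$\sum_{j=1}^k x_{2k-j}\,G_j(x_1,\dots,x_{k-1},t)$.

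We write $\EE_N$ and $m_N$ for the ring of function-germs and its maximal
ideal, $V_N$ for the vector fields on $N$, and $V_f$ for the vector fields
along $f$. We write $VL_W$ for the {\it Legendre vector fields}, those whose
flows consist of Legendre diffeomorphisms. Put $tf(\xi)=df(\xi)$ and
$wf(X)=X\circ f$. The {\it generating function} of
$\theta=(\dot p,\dot q,\dot z)\in V_f$ is
$e(\theta)=\alpha(\theta)=\dot z-p\,\dot q$, and $VI_f\subset V_f$ is the space
of solutions of the linearised integrality equation
\begin{equation}\label{lin}
d\,e(\theta)=\dot p\,dq-\dot q\,dp .
\end{equation}
Here and below $p,q,z$ also denote the components of $f$. The space $VI_f$
contains $tf(V_N)$, on which $e$ vanishes, and it contains $X\circ f$ for every
contact vector field $X$.

Let $J^r_I\subset J^r(N,W)$ be the set of $r$-jets of integral germs of corank
at most one, and let $\OO\subset J^r_I$ be the Legendre equivalence class of
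$j^rf(x_0)$. Both are submanifolds (Proposition \ref{jet}). Finally put
$A=f^*\EE_W$ and $m_A=f^*m_W$, regard $A$ as an $\EE_Z$-module through
$\pi\circ f$, and set
$$
r_0=\inf\{\,r\ge1\mid A\cap m_N^{r+1}\subset m_A^{n+2}\,\}.
$$

\begin{Th}[Ishikawa \cite{I05}]\label{theorem}
Let $f:(N,x_0)\to(W,w_0)$ be an integral germ of corank at most one, and let
$(p,q,z)$ be an adapted chart. The following conditions are equivalent, $r$
being any integer $\ge r_0$.

{\rm (s)} $f$ is Legendre stable: every integral representative $f:U\to W$ has
a neighbourhood in the space of integral mappings $U\to W$, with the Whitney
$C^\infty$ topology, each member of which has, at some point of $U$, a germ
Legendre equivalent to $f$.

{\rm (hs)} $f$ is homotopically Legendre stable: every integral deformation has
the form $f_s=\tau_s\circ f\circ\sigma_s$, with smooth families of Legendre
diffeomorphisms $\tau_s$ and of diffeomorphisms $\sigma_s$ starting at the
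identity.

{\rm (is)} $f$ is infinitesimally Legendre stable: $VI_f=tf(V_N)+wf(VL_W)$.

{\rm (a)} $f$ is an open Whitney umbrella, and $1,p_1,\dots,p_n$ generate $A$
over $\EE_Z$.

{\rm (a$'$)} $f$ is an open Whitney umbrella, and $1,p_1,\dots,p_n$ span
$A/m_ZA$ over $\KK$.

{\rm (a$''_r$)} $f$ is an open Whitney umbrella, and $1,p_1,\dots,p_n$ span
$A/(m_ZA+A\cap m_N^{r+2})$ over $\KK$.

{\rm (t$_r$)} $j^rf:(N,x_0)\to J^r_I$ is transverse to $\OO$.
\end{Th}

As in \cite{I05}, for $\KK=\C$ condition (s) is by definition the
transversality condition. If $r_0=\infty$, the last two conditions are absent
and the proof shows that the other five fail.

Besides Sard's theorem and Nakayama's lemma, we quote three classical facts.

\medskip
(F1) \cite[\S20]{AGV} Adapted charts exist. The Legendre diffeomorphisms are
the lifts of the diffeomorphisms of $Z$ to contact elements. Thus $VL_W$
consists of the lifts $X$ of the fields $\eta_0\pa_z+\sum\eta_i\pa_{q_i}$ on
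$Z$, and $\alpha(X)=\eta_0-\sum\eta_ip_i$. Every $H\in\EE_W$ equals
$\alpha(X_H)$ for a contact vector field $X_H$.

\medskip
(F2) (Preparation theorem \cite{Mal}\cite{Mat}.) Let $(X,0)\to(Y,0)$ be a
smooth germ and $M$ a finite $\EE_X$-module. Finitely many elements generate
$M$ over $\EE_Y$ if and only if they span $M/m_YM$.

\medskip
(F3) (Versal unfolding of $t^{k+1}$ \cite[\S8]{AGV},
\cite[Theorem 7.5.13]{H}.) Let $u(y,t)$ be a germ with
$u(0,t)=\mu t^{k+1}+\cdots$, where $\mu\ne0$, and $\mu>0$ if $\KK=\R$. After a
change of coordinates $(y,t)\mapsto(y,T(y,t))$ fixing the origin,
$u=\Phi(a(y),t)+a_0(y)$ with $a(0)=0$ and $a_0(0)=0$.

\section{Infinitesimal deformations.}\label{inf}

From now on $f$ is integral of corank at most one and $x_0=0$. An adapted chart
identifies $W$ near $w_0$ with an open subset of $\KK^{2n+1}$. The {\it zero
section} of a Darboux chart is the mapping $x\mapsto(p,q,z)=(0,x,0)$.

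\begin{Lem}\label{chart}
There are coordinates on $N$ and a Darboux chart, not necessarily adapted, in
which $f$ is normalised and $\pi$ is an immersion on the zero section near $0$.
\end{Lem}

\Proof
The image of $df(0)$ is an isotropic subspace of the contact plane. Choose a
Lagrangian plane $L_1$ which meets it only in $0$, and a Lagrangian plane $L_0$
transverse to both $L_1$ and $\ker d\pi$. After a linear symplectic change of
$(p,q)$ we have $L_1=\{q=0\}$ and $L_0=\{p=0\}$. Adding a suitable quadratic
form to $z$ makes this change preserve $\alpha$. Now $q\circ f$ has rank
$\ge n-1$, so after renumbering we can take $x'=q'\circ f$. The zero section is
tangent to $L_0$.
\QED

\begin{Lem}\label{integrate}
$VI_f$ is the set of velocities $\pa_sf_s|_{s=0}$ of integral deformations.
\end{Lem}

\Proof
Velocities satisfy \eqref{lin}. Conversely let $f=[u,v,c]$ and
$\theta\in VI_f$. Composing a deformation with $x\mapsto x+s\xi(x)$ adds
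$tf(\xi)$ to its velocity, so we may assume $\dot q'=0$. Subtract from $\theta$
the velocity of $[u+s\dot q_n,\ v+s\dot p_n,\ c+s\dot z|_{t=0}]$. The
difference has $\dot q=0$, $\dot p_n=0$ and $\dot z|_{t=0}=0$. For it,
\eqref{lin} reads $d\dot z=\sum_{i<n}\dot p_i\,dx_i$. Hence $\dot z=0$, and
then $\dot p=0$.
\QED

\section{Ramification modules.}\label{ram}

Let $y$ be any finite set of variables and let $a=a(y)$ with $a(0)=0$. We
regard $\Phi$, $G_j$ and $P=\Phi_t$ as germs in $(y,t)$.

\begin{Lem}\label{division}
If the derivative $h_t$ of a germ $h(y,t)$ is divisible by $P$, then
$$
h=b_0(y,\Phi)+\sum_{j=1}^k b_j(y,\Phi)\,G_j
$$
for some smooth germs $b_0,\dots,b_k$.
\end{Lem}

\Proof
Let $\EE$ be the ring of germs in $(y,t)$ and $\mathcal B$ the subring of germs
$b(y,\Phi)$. By (F2), $1,t,\dots,t^k$ generate $\EE$ over $\mathcal B$. The set
$R=\{h\in\EE\mid h_t\in P\EE\}$ is a $\mathcal B$-module. It contains $1$, all
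the $G_j$, and the finite $\mathcal B$-module $P^2\EE$.

We first show that $R$ is finite over $\mathcal B$. Let $h_t=vP$, and choose
$Y$ with $\pa_t^{k+1}Y=v$. By (F2), applied to $\EE/P^{k+2}\EE$, we have
$Y=Y_1+Y_2$, where $Y_1\in P^{k+2}\EE$ and $Y_2$ is a polynomial in $t$ of
degree $<k(k+2)$ with coefficients in $\EE_y$. Put
$$
h_1=\sum_{j=0}^k(-1)^j\,(\pa_t^{k-j}Y_1)\,(\pa_t^jP)\ \in\ P^2\EE .
$$
Since $\pa_t^{k+1}P=0$, the derivative of this sum telescopes to
$\pa_th_1=P\,\pa_t^{k+1}Y_1$. So $\pa_t(h-h_1)=P\,\pa_t^{k+1}Y_2$, and $h-h_1$
is an $\EE_y$-linear combination of $1$ and the $G_j$ with $0\le j<k(k+2)$.
This proves finiteness.

Let $M\subset R$ be generated by $1,G_1,\dots,G_k$, and let $h\in R$. At $y=0$
the germ $h-h(0)$ is divisible by $\Phi=t^{k+1}/(k+1)!$. It is therefore a
$\mathcal B$-linear combination of $\Phi,t\Phi,\dots,t^k\Phi$ there. Moreover
$G_j$ is a non-zero constant multiple of $t^j\Phi$ at $y=0$. So, after
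subtracting an element of $M$, we have $h(0,t)=0$. Then $h_t=vP$ with
$v(0,t)=0$, say $v=\sum y_iv_i$, and
$$
h=h(y,0)+\sum y_i\int_0^tv_iP\,dt\ \in\ m_yR .
$$
Thus $R=M+m_yR$, and $R=M$ by Nakayama's lemma.
\QED

\section{Contact stability.}\label{contact}

Let $f=[u,v,c]$ with $f(0)=0$. We call the line $x'=0$ the {\it axis}. For
$l\ge0$ define a linear mapping
$$
\Theta_l:\KK^n\to\big(\KK[t]/(t^{l+1})\big)^2\big/\,\KK^2,\qquad
\xi\mapsto(\xi u,\xi v)|_{x'=0},
$$
where $\xi$ acts as a constant vector field and $\KK^2$ denotes the pairs of
constants. The target has dimension $2l$.

\begin{Prop}\label{normal}
Suppose that $(u,v)$ vanishes to order exactly $k+1$ on the axis and that
$\Theta_k$ is onto. Then every integral deformation of $f$ has the form
$f_s=\tau_s\circ f_{n,k}\circ\sigma_s$, with smooth families of
contactomorphisms $\tau_s$ and diffeomorphisms $\sigma_s$. In particular $f$ is
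an open Whitney umbrella.
\end{Prop}

\Proof
Using $(q'\circ f_s,t)$ as source coordinates, we may assume that all $f_s$ are
normalised. Put $y=(x',s)$, and let $u,v,z$ now denote the components of the
family, as functions of $(y,t)$.

The contactomorphism $(p_n,q_n,z)\mapsto(-q_n,p_n,z-p_nq_n)$ replaces $(u,v)$
by $(v,-u)$ and preserves the hypotheses. After applying it at most three
times, (F3) applies to $u$. The change of $t$ in (F3) also preserves the
hypotheses. Indeed, it alters constant vector fields by terms $\mu(x)\pa_t$,
and on the axis $\mu\cdot(u_t,v_t)\equiv\mu(0)(u_t,v_t)$ modulo $t^{k+1}$.
So we may assume $u=\Phi(a(y),t)+a_0(y)$.

Since $z_t=v\Phi_t$, Lemma \ref{division} gives
\begin{equation}\label{z}
z=b_0(y,\Phi)+\sum_{j=1}^kb_j(y,\Phi)\,G_j .
\end{equation}
Differentiate in $t$ and cancel $\Phi_t$, whose zero set is nowhere dense:
\begin{equation}\label{v}
v=\pa_\Phi b_0+\sum_{j=1}^k\Big(b_j\,\frac{t^j}{j!}+(\pa_\Phi b_j)\,G_j\Big).
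\end{equation}
At $y=0$ the germs $v$, $\Phi$ and $G_j$ are all $O(t^{k+1})$. Hence
$b_1(0)=\dots=b_k(0)=0$.

Suppose $k\ge1$. Consider
$\kappa=(a_1,\dots,a_{k-1},b_k,\dots,b_1)$ as a function of the independent
variables $(x',s,\Phi)$. We claim that $\pa\kappa/\pa x'(0)$ has rank $2k-1$.
Let $\xi\in\KK^{n-1}$ lie in its kernel. At $y=0$ we have $\xi\Phi=\xi G_j=0$,
so $\xi u$ is constant there, and by \eqref{v} $\xi v$ is constant modulo
$t^{k+1}$. Thus $\Theta_k\xi=0$. But $\Theta_k$ has rank $2k$, hence rank
$\ge2k-1$ on the hyperplane $\KK^{n-1}$. This proves the claim.

Append $n-2k$ of the variables $x_i$ to $\kappa$, so that $\pa\kappa/\pa x'(0)$
becomes invertible. If $k=0$, put $\kappa=x'$. For each small $s$ define
$$
\tilde q_n=q_n-a_0(q',s),\qquad
\tilde q'=\kappa(q',s,\tilde q_n),\qquad
\tilde z=z-b_0(q',s,\tilde q_n).
$$
This is a diffeomorphism of $(q,z)$-space. Its lift is a contactomorphism, so
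it extends to coordinates $(\tilde p,\tilde q,\tilde z)$ in which the contact
structure is $d\tilde z=\tilde p\,d\tilde q$. In the source,
$\tilde x'=\kappa(x',s,\Phi)$ and $t$ are coordinates, because $d\Phi(0)=0$
when $k\ge1$. By \eqref{z}, in the new coordinates $f_s$ satisfies
$$
\tilde q'=\tilde x',\quad
\tilde q_n=\Phi(\tilde x_1,\dots,\tilde x_{k-1},t),\quad
\tilde z=\sum_{j=1}^k\tilde x_{2k-j}\,G_j(\tilde x_1,\dots,\tilde x_{k-1},t).
$$
These are the components of $f_{n,k}$. The equation
$d\tilde z=\tilde p\,d\tilde q$ determines $\tilde p$ on the dense set
$\Phi_t\ne0$, so the remaining components agree as well.
\QED

The germ $f_{n,k}$ satisfies the hypotheses. Indeed, up to constant factors,
$\Theta_k$ sends $\pa_t,\pa_{x_1},\dots,\pa_{x_{2k-1}}$ to
$(t^k,0),\dots,(t,0),(0,t^k),\dots,(0,t)$. Therefore:

\begin{Cor}\label{trivial}
Every integral deformation of an open Whitney umbrella $f$ has the form
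$\tau_s\circ f\circ\sigma_s$, with families of contactomorphisms $\tau_s$ and
diffeomorphisms $\sigma_s$ starting at the identity.
\end{Cor}

\begin{Lem}\label{tangent}
Let $f_s$ be an integral deformation of an open Whitney umbrella, and let
$\theta_s\in VI_{f_s}$ be a smooth family with $e(\theta_s)=0$. Then
$\theta_s=tf_s(\xi_s)$ for a smooth family of vector fields $\xi_s$.
\end{Lem}

\Proof
By Corollary \ref{trivial} we may assume $f_s=f=f_{n,k}$. Subtracting
$tf(\sum_{i<n}\dot q_i\pa_{x_i})$, we may assume $\dot q'=0$. The coefficient
of $dt$ in \eqref{lin} gives $\dot p_nu_t=\dot q_nv_t$. Either $u_t=1$ (if
$k=0$), or $u_t,v_t$ are part of a coordinate system. In both cases
$(\dot q_n,\dot p_n)=\mu\,(u_t,v_t)$ with $\mu(x,s)$ smooth. After subtracting
$tf(\mu\pa_t)$ we have $\dot q=0$ and $\dot p_n=0$. Then \eqref{lin} gives
$\dot p=0$, and $\dot z=e(\theta_s)=0$.
\QED

\begin{Lem}\label{r0}
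We always have $r_0>n/2$. For an open Whitney umbrella, $r_0$ is finite.
\end{Lem}

\Proof
For $n=1$ the inequality is trivial. For $n\ge2$ and $f$ normalised,
$x_1^{n+1}$ lies in $A\cap m_N^{n+1}$ but not in
$m_A^{n+2}\subset m_N^{n+2}$. So $r_0>n$.

For finiteness we may take $f=f_{n,k}$. There are positive integer weights on
$x$ for which $t$ has weight $1$ and $u,v$ are homogeneous of weight $k+1$.
By \eqref{bracket} each component of $f$ is then homogeneous, of a positive
weight $\le d=2k+2$. Give these weights to $p,q,z$. Put $L=(n+2)d$ and suppose
$H\circ f\in m_N^L$. Let $H_0$ be the sum of the Taylor monomials of $H$ of
weight $<L$. The polynomial $H_0\circ f$ is the part of weight $<L$ of the
Taylor series of $H\circ f$, so it vanishes. Since $H-H_0\in m_W^{n+2}$, we get
$H\circ f\in m_A^{n+2}$.
\QED

\section{Integral jets.}\label{jets}

Fix $r\ge1$. Let $\Lambda$ be the vector space of triples
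$\lambda=(\beta,\gamma,\delta)$, where $\beta(x),\gamma(x)$ are polynomials of
degree $\le r$ and $\delta(x')$ is a polynomial of degree $\le r+1$. For any
$g=[u,v,c]$ on a cube $C$, put
$$
g_\lambda=[u+\beta,\ v+\gamma,\ c+\delta].
$$

\begin{Lem}\label{param}
The mapping $(\bar x,\lambda)\mapsto j^rg_\lambda(\bar x)$ is an embedding of
$C\times\Lambda$. Its image is the set of $r$-jets of normalised integral germs
at points of $C$.
\end{Lem}

\Proof
For a normalised germ at $\bar x=(\bar x',\bar t)$ put
$\zeta=z-p_n(\bar x)\,q_n$. Then
$$
d\zeta=\sum_{i<n}p_i\,dx_i+\big(p_n-p_n(\bar x)\big)\,dq_n .
$$
The first factor of the last term vanishes at $\bar x$, so the $r$-jet of that
term depends only on $j^rp_n$ and $j^rq_n$. Hence the $r$-jet of the germ
determines the triple $\big(j^rq_n,\ j^rp_n,\ j^{r+1}(\zeta|_{t=\bar t})\big)$.
Conversely, the triple determines $j^{r+1}\zeta$, by the coefficient of $dt$,
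and then $j^rp_i$ and $j^rz$. Both passages are given by polynomial formulae.

For $g_\lambda$ the triple is
$\big(j^r(u+\beta),\ j^r(v+\gamma),\ j^{r+1}\delta+\cdots\big)$, where the dots
depend only on $\bar x,\beta,\gamma$. So every triple at $\bar x$ occurs for
exactly one $\lambda$, which depends smoothly on $\bar x$ and the triple. Our
mapping therefore has the stated image and a smooth left inverse.
\QED

\begin{Prop}\label{jet}
The sets $J^r_I$ and $\OO$ are submanifolds of $J^r(N,W)$. Moreover:

{\rm (1)} For almost every $\lambda$, the mapping $j^rg_\lambda:C\to J^r_I$ is
transverse to $\OO$.

{\rm (2)} Condition {\rm (t$_r$)} holds if and only if
\begin{equation}\label{tr}
VI_f\subset tf(V_N)+wf(VL_W)+m_N^{r+1}V_f .
\end{equation}
\end{Prop}

\Proof
In an adapted chart, the maps $(p,q,z)\mapsto(p+p_0,\ q+q_0,\ z+z_0+p_0q)$ are
Legendre diffeomorphisms. Together with the translations of the source, they
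identify $\OO$ with the product of $\KK^n\times\KK^{2n+1}$ and one orbit of the
algebraic group of jets of Legendre equivalences fixing the origins. So $\OO$
is a submanifold.

Now use the chart of Lemma \ref{chart}. Consider the open set of jets
$j^rh(\bar x)$ for which $\sigma=(q'\circ h,t)$ is a local diffeomorphism. Such
a jet is equivalent to two independent data. The first is the jet of
$h\circ\sigma^{-1}$ at $\sigma(\bar x)$, which has $q'=x'$. The second consists
of $\bar x'$ and the derivatives of $q'\circ h$ of orders $1,\dots,r$; it
ranges over an open subset $\Gamma$ of a vector space. Changing the second
datum only reparametrises the source, and so preserves $J^r_I$ and $\OO$. By
Lemma \ref{param}, in this open set and over $C$,
\begin{equation}\label{product}
J^r_I=C\times\Lambda\times\Gamma,\qquad \OO=\OO_0\times\Gamma,
\end{equation}
where $\OO_0$ is a submanifold of $C\times\Lambda$. As Lemma \ref{chart}
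applies to every integral germ of corank at most one, $J^r_I$ is a submanifold.

(1) By \eqref{product}, $j^rg_\lambda$ is transverse to $\OO$ exactly when
$\lambda$ is a regular value of the projection $\OO_0\to\Lambda$. Apply Sard's
theorem.

(2) Use translations of the source to identify the tangent space of $J^r(N,W)$
at $j^rf(0)$ with $\KK^n\oplus V_f/m_N^{r+1}V_f$. By \eqref{product} with
$g=f$, every curve in $J^r_I$ through $j^rf(0)$ comes from an integral
deformation and a motion of the source point. With Lemma \ref{integrate} and
the description of $\OO$ above, this gives
$$
TJ^r_I=\KK^n\oplus j^r(VI_f),\qquad
T\OO=\KK^n\oplus j^r\big(tf(m_NV_N)+wf(VL_W)\big).
$$
The image of the differential of $j^rf$ is spanned by the vectors
$(\pa_{x_i},\ j^r\,tf(\pa_{x_i}))$, $1\le i\le n$. Adding it to $T\OO$
replaces $m_NV_N$ by $V_N$.
\QED

\begin{Prop}\label{owu}
If {\rm (t$_r$)} holds for some $r>n/2$, then $f$ is an open Whitney umbrella.
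\end{Prop}

\Proof
Let $f=[u,v,c]$, let $k+1\le\infty$ be the order of $(u,v)$ on the axis, and
put $l=\min(k,r)$. By \eqref{bracket}, $z_t=vu_t$ and
$\pa_tp_i=v_{x_i}u_t-u_{x_i}v_t$ for $i<n$. So $f=O(t^{l+1})$ on the axis.

Given polynomials $\dot u(t),\dot v(t)$, apply \eqref{tr} to the velocity
$\theta$ of $[u+s\dot u,\ v+s\dot v,\ c]$. On the axis and modulo $t^{l+1}$ we
get $\theta\equiv tf(\xi)+X\circ f$, and $X\circ f$ is constant. The
$q'$-components show that $\xi_1,\dots,\xi_{n-1}$ are constant modulo
$t^{l+1}$. Also $\xi_n\cdot(u_t,v_t)\equiv\xi_n(0)(u_t,v_t)$, since
$(u_t,v_t)=O(t^l)$. The components $q_n,p_n$ now give
$(\dot u,\dot v)=\Theta_l(\xi(0))$. Thus $\Theta_l$ is onto, and $2l\le n<2r$.
Hence $l=k$, and Proposition \ref{normal} applies.
\QED

\section{Legendre stability.}\label{legendre}

\noindent{\it Proof of Theorem \ref{theorem}\,}:
We prove
$$
\mbox{(hs)}\Rightarrow\mbox{(is)}\Rightarrow\mbox{(t$_r$)}\Rightarrow
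\mbox{(a$''_r$)}\Rightarrow\mbox{(a$'$)}\Leftrightarrow\mbox{(a)},\qquad
\mbox{(a$'$)}\Rightarrow\mbox{(hs)},
$$
and, for $\KK=\R$, (hs) $\Rightarrow$ (s) $\Rightarrow$ (t$_r$). The two
implications which end in (t$_r$) are proved for all $r\ge1$. By Proposition
\ref{owu} and Lemma \ref{r0}, each of (is) and (s) therefore forces
$r_0<\infty$, and the cycles close.

\step{(hs) $\Rightarrow$ (is)}
By Lemma \ref{integrate}, any $\theta\in VI_f$ is the velocity of an integral
deformation. Differentiate $f_s=\tau_s\circ f\circ\sigma_s$ at $s=0$.

\step{(is) $\Rightarrow$ (t$_r$)}
This is immediate from Proposition \ref{jet} (2).

\step{(t$_r$) $\Rightarrow$ (a$''_r$)}
Since $r\ge r_0>n/2$, $f$ is an open Whitney umbrella by Proposition \ref{owu}.
Work in the adapted chart, and let $H\in\EE_W$. By \eqref{tr},
$X_H\circ f=tf(\xi)+X\circ f+\theta$ with $X\in VL_W$ and
$\theta\in VI_f\cap m_N^{r+1}V_f$. Taking generating functions and using (F1),
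$$
H\circ f=\Big(\eta_0-\sum\eta_ip_i\Big)\circ f+e(\theta),\qquad
\eta_0,\dots,\eta_n\in\EE_Z .
$$
This equation shows $e(\theta)\in A$. Also $e(\theta)(0)=0$, so \eqref{lin}
shows $e(\theta)\in m_N^{r+2}$.

\step{(a$''_r$) $\Rightarrow$ (a$'$)}
Let $Q=A/m_ZA$, and let $m_Q$ be its maximal ideal, which is finitely
generated. As $A\cap m_N^{r+2}\subset m_A^{n+2}$, the $n+1$ elements
$1,p_1,\dots,p_n$ span $Q/m_Q^{n+2}$. Counting dimensions, $m_Q^j=m_Q^{j+1}$
for some $j\le n+1$. By Nakayama's lemma $m_Q^j=0$, so these elements span $Q$.

\step{(a$'$) $\Leftrightarrow$ (a)}
This is (F2) for the cyclic $\EE_W$-module $A$.

\step{(a$'$) $\Rightarrow$ (hs)}
By Corollary \ref{trivial} it suffices to treat $f_s=\tau_s\circ f$, where the
$\tau_s$ are contactomorphisms and $\tau_0$ is the identity. Consider
$$
B=\{H(f_s(x),s)\mid H\in\EE_{W\times\KK}\}
 =\{H(f(x),s)\mid H\in\EE_{W\times\KK}\}.
$$
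By the first description, $B$ is a cyclic $\EE_{W\times\KK}$-module, and it
contains $e(\pa_sf_s)$, because $\pa_sf_s$ is the generator of $\tau_s$
composed with $f_s$. By the second description, restriction to $s=0$ induces
$B/sB\cong A$: if $H(f(x),0)=0$, we may replace $H$ by $H-H|_{s=0}$, which is
divisible by $s$. Hence $B/m_{Z\times\KK}B\cong A/m_ZA$.

By (F2), $1,p_1\circ f_s,\dots,p_n\circ f_s$ generate $B$ over
$\EE_{Z\times\KK}$. By (F1) there is thus a smooth family $X_s$ of Legendre
vector fields with $e(X_s\circ f_s)=e(\pa_sf_s)$. Lemma \ref{tangent} gives
$$
\pa_sf_s=X_s\circ f_s+tf_s(\xi_s).
$$
Let $\varphi_s$ and $\psi_s$ be the flows of $X_s$ and $-\xi_s$. Then
$\pa_s(f_s\circ\psi_s)=X_s\circ f_s\circ\psi_s$, so
$f_s\circ\psi_s=\varphi_s\circ f$.

\medskip
For the last two implications $\KK=\R$, and we write $f=[u,v,c]$ in the chart
of Lemma \ref{chart}.

\step{(hs) $\Rightarrow$ (s)}
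Suppose that (s) fails for a representative $f:U\to W$. Then there are integral
mappings $f^j$ which converge to $f$ with all derivatives on compact sets, and
none of whose germs is Legendre equivalent to the given one. Near $0$ the maps
$(q'\circ f^j,t)$ converge to the identity. Using them as coordinates, we may
assume that on a fixed small cube $f^j=[d_j]$, where the triples $d_j$ converge
to $d=(u,v,c)$ in every $C^l$ norm. Pass to a subsequence with
$\|d_j-d\|_{C^j}\le2^{-j^2}$. Choose a smooth function $\psi$ supported in
$(2/3,4/3)$ with $\psi(1)=1$, and put
$$
d(s)=d+\sum_j\psi(2^js)\,(d_j-d).
$$
For $j\ge l$, the $j$-th term has $C^l$ norm $O(2^{jl-j^2})$ in $(x,s)$. So
$f_s=[d(s)]$ is a smooth integral deformation of $f$, and $f_s=f^j$ for
$s=2^{-j}$. By (hs), for small $s$ the germ of $f_s$ at $\sigma_s^{-1}(0)$ is
Legendre equivalent to $f$. This is a contradiction.

\step{(s) $\Rightarrow$ (t$_r$)}
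If $\pi\circ f$ is an immersion, then $f$ is an open Whitney umbrella of type
$0$ and $A=\EE_N=(\pi\circ f)^*\EE_Z$. So (a) holds, and we are done by the
implications above. Assume that $\pi\circ f$ is not an immersion. We shall use
Proposition \ref{jet} (1), after cutting off the perturbations so that they are
small in the Whitney topology.

Let $C_\rho=(-\rho,\rho)^n$. Fix a smooth function $\chi$ equal to $1$ on $C_1$
with compact support in $C_2$, and put $\chi_\rho(x)=\chi(x/\rho)$. Given
$h=[u,v,c]$ on a cube containing $C_{4\rho}$, first form
$$
[\chi_\rho u+(1-\chi_\rho)t,\ v,\ c].
$$
Off the support of $\chi_\rho$ this mapping has $q=x$, so it is the $1$-jet
graph $(\pa z/\pa x,\ x,\ z)$ of its component $z$. Replace it there by the
$1$-jet graph of $\chi_{2\rho}z$, and call the result $T_\rho h$. It is a
normalised integral mapping, and it depends smoothly on any parameters in $h$.
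It equals $h$ on $C_\rho$ and the zero section off $C_{4\rho}$. If $h$ is
already the zero section off $C_\rho$, then $T_\rho h=h$.

Put $U=C_{17\rho}$ and $g=T_\rho f$. Dividing $x,p,q$ by $\rho$ and $z$ by
$\rho^2$ turns $T_\rho$ into $T_1$. It keeps the data of $f$ bounded in every
$C^l$ norm, because $u,v,c,dc$ vanish at $0$. So $g=O(\rho)$ on $U$. Fix $\rho$
so small that $g(\overline U)$ lies in $W$ and $\pi$ is an immersion on the
zero section over $\overline U$. Then $g:U\to W$ is an integral representative
of the germ $f$.

The integral mappings $g'_\lambda=T_{4\rho}(g_\lambda)$ depend smoothly on
$\lambda$, satisfy $g'_0=g$, and agree with $g$ off $C_{16\rho}$. So they tend
to $g$ in the Whitney topology as $\lambda\to0$. For small $\lambda$,
$\pi\circ g'_\lambda$ is an immersion off $C_{4\rho}$, since $g$ is the zero
section there. Choose such a $\lambda$ for which $j^rg_\lambda$ is transverse
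to $\OO$ and $g'_\lambda$ lies in the neighbourhood given by (s). At some point
$\bar x$ the germ of $g'_\lambda$ is Legendre equivalent to $f$. As
$\pi\circ f$ is not an immersion, $\bar x$ lies in $C_{4\rho}$, where
$g'_\lambda=g_\lambda$. So this germ has its $r$-jet extension transverse to
$\OO$. A Legendre equivalence preserves both $J^r_I$ and $\OO$, and therefore
$f$ satisfies (t$_r$).
\QED

\begin{Rem}
{\rm
The proof of (hs) $\Rightarrow$ (s) uses only convergence on compact sets. So
the theorem also holds if (s) is defined with the weak $C^\infty$ topology. It
holds as well if (hs) is required for deformations with several parameters
$s_1,\dots,s_m$. Indeed Proposition \ref{normal} and Lemma \ref{tangent} are
unchanged, and the proof of (a$'$) $\Rightarrow$ (hs), applied to
$\pa/\pa s_m$, removes one parameter at a time.
}
\end{Rem}

\end{document}
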